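\documentclass[leqno,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[colorlinks]{hyperref}

\titleformat*{\section}{\large\centering\scshape}
\titleformat*{\subsection}{\bfseries}
\titlelabel{\thetitle.\quad}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{mainrem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dd}{\mathrm d}
\newcommand{\an}{\mathrm{an}}
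\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\hP}{\widehat{\mathcal P}}

\title{\Large\bfseries\boldmath Eisenstein--Kronecker currents for $\GL_n$ by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}

\begin{quote}\small
\textsc{Abstract.}
We give a short proof of Du's theorem that the $\GL_n$-equivariant
Eisenstein--Kronecker class of Kings--Sprang is represented by an explicit
current whose coefficients are Eisenstein--Kronecker series. The current is a
sum of translates of the Bochner--Martinelli kernel. The weights in this sum
are periodic with mean zero, so that finitely many summations by parts make it
absolutely convergent. Neither Fourier expansions nor theta functions enter
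the proof, which applies to every abelian scheme and every group of
automorphisms.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let a group $\Gamma$ act on an abelian scheme of relative dimension $d$, and
let $f$ be an invariant function of trace zero on a finite set of torsion
points. Kings and Sprang \cite{KS} attach to these data an equivariant coherent
cohomology class with values in the completed Poincar\'e bundle. The class is
algebraic and is singled out by its residues. In order to relate it to
$L$-values one needs a differential form representing it over $\C$. This is a
problem of Mittag-Leffler type: one has to solve
\[
  \nabla''\phi=(2\pi i)^d\sum_t f(t)\,\delta_t
\]
on a complex torus, compatibly with $\Gamma$. Kings and Sprang solved it for
groups of units, and Du \cite{Du} solved it for $\GL_n$ over a CM field.

On the universal cover of the torus, the equation with a single pole has a
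classical solution. The obstacle is that the sum of its translates diverges.
We show that the hypotheses on $f$ remove this obstacle by themselves. Since
$f$ lives on torsion points and has trace zero, it is a periodic function of
mean zero on a lattice. One can therefore sum by parts, as for the $L$-series
of a nontrivial Dirichlet character, until the series converges absolutely.
The analytic properties of $\phi$ can then be checked term by term.

\subsection*{Main results}

Let $\cA/S$, $\Gamma$, $\cD$ and $f$ be data for the construction of
Kings--Sprang, as recalled in Notation~\ref{not:data}. Let $A$ and $D$ be the
fibres of $\cA$ and $\cD$ at a complex point of $S$, and write
$A(\C)=\C^d/\Lambda$ and $U=A(\C)\setminus D$. Let $X$ be the cone of positive
definite Hermitian $d\times d$ matrices $H$, or a nonempty intersection of this
cone with a $\Gamma$-stable real linear subspace.

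The case treated in \cite{Du} is the following. The field $L$ has degree $n$
over a CM field $K$ of degree $2g$, the abelian scheme $\cA_0$ has complex
multiplication by $\cO_K$, and
\[
  \cA=\cO_L\otimes_{\cO_K}\cA_0,\qquad
  \Gamma\subseteq\GL_{\cO_K}(\cO_L),\qquad
  X=S_\infty=(\GL_n(\C)/U(n))^g.
\]

Forms with values in the completed Poincar\'e bundle $\hP^{\an}$ are power
series in variables $y_1,\dots,y_d$, and the differential is
$\nabla''=\bar\partial+\dd_X+\sum_jy_j\,\dd\bar z_j\wedge$; see
Section~\ref{sec:model}. On $\C^d\times X$ put $w=z^*H$ and
$\dd z=\dd z_1\wedge\dots\wedge\dd z_d$. Define translation-invariant forms
$\eta_\mu$, for $\mu\in\N^d$, by
\[
  \eta:=\sum_{j=1}^d(-1)^{j-1}w_j\,
  \dd w_1\wedge\dots\wedge\widehat{\dd w_j}\wedge\dots\wedge\dd w_d
  =\sum_{1\le|\mu|\le d}\bar z^\mu\,\eta_\mu .
\]
For $z\in U$ and $\operatorname{Re}s>d+|\mu|/2$, consider the generalized
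Eisenstein--Kronecker series
\[
  K_f^\mu(H,z,s):=\sum_{t\in D}f(t)\sum_{\lambda\in\Lambda}
  \frac{\overline{(z-t+\lambda)}^{\,\mu}}{\|z-t+\lambda\|_H^{2s}},
  \qquad \|z\|_H^2=z^*Hz .
\]
In the notation of \cite{KS,Du} this is $\sum_tf(t)K^\mu(H,z-t,0,s,\Lambda)$.
Finally, put $c_d=(-1)^{d(d-1)/2}(d-1)!$.

\begin{mainthm}[The Eisenstein--Kronecker current; see
Corollary~\ref{cor:EK} and Theorem~\ref{thm:main}]\label{thm:intro}
The series $K_f^\mu(H,z,s)$ are entire in $s$, and
\[
  \phi_f=c_d\sum_{\beta\in\N^d}\ \sum_{1\le|\mu|\le d}
  \frac{(-y)^\beta}{\beta!}\,K_f^{\beta+\mu}(H,z,d)\;\eta_\mu\wedge\dd z
\]
is a $\Gamma$-equivariant, locally integrable current on $A(\C)\times X$ with
values in the pullback of $\hP^{\an}$. It satisfies
$\nabla''\phi_f=(2\pi i)^d\sum_{t\in D}f(t)\delta_t$. On $U\times X$ it is a
smooth closed form of the equivariant Dolbeault complex, and
\[
  [\phi_f]=EK_{\Gamma,\cA}(f)_\C
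  \quad\text{in}\quad
  H^{d-1}\bigl(U,\Gamma;\hP^{\an}\otimes\Omega^d_{A(\C)}\bigr).
\]
\end{mainthm}

For $X=S_\infty$ this gives \cite[Theorem~1]{Du}. The two constructions agree
already before passing to cohomology.

\begin{maincor}[Comparison of currents; see Corollary~\ref{cor:compare}]
\label{cor:intro}
In the setting of \cite{Du}, the current $\phi_f$ equals the current
$\phi_{g,f}$ defined there by a Fourier series.
\end{maincor}

\begin{mainrem}[Scope]
The proof of Theorem~\ref{thm:intro} uses the definition of the class in
\cite{KS} and textbook facts on sheaf cohomology and complex tori, which are
stated where they are needed. It uses no result of \cite{Du}, and $\Gamma$ may
have torsion. The summation method does require $f$ to have trace zero and
torsion support, so it does not produce the auxiliary single-point currents of
\cite{Du}. We do not revisit the Bianchi boundary computations of that paper.
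\end{mainrem}

Two methods have been used to write down such representatives. The first is
Levin's \cite{Levin}, which is followed in \cite{BKL}, \cite[Section~3]{KS}
and \cite[Section~3.2]{Du}. One solves the equation on each Fourier mode, by
inverting an operator built from a contraction and a Lie derivative, and sums
the solutions as distributions. The smoothness of the sum is then a separate
matter; see Levin's appendix to \cite{Blottiere}. The continuation of the
resulting series and the return to the lattice $\Lambda$ rest on the theta
transformation formula and the Mellin transform. The second method comes from
the Thom forms of Mathai--Quillen \cite{MQ} and was developed by
Bergeron--Charollois--Garc\'ia \cite{BCG}. One integrates a Gaussian theta
series over a scaling parameter, and convergence is usually obtained from
Poisson summation. Liu \cite[Section~7]{Liu} has recently represented an
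equivariant Eisenstein--Kronecker class by a Gaussian integral. Here all of
this analysis is replaced by Lemma~\ref{lem:sum}, whose proof needs only the
mean value inequality and the rearrangement of an absolutely convergent series.

The ingredients of our argument are old. The kernel is the
Bochner--Martinelli kernel in the Cauchy--Fantappi\`e form of Leray
\cite{Leray}. For fixed $z$ it gives the closed form on the symmetric space
studied in \cite[Section~2.1]{BCG}. For a fixed metric and trivial
coefficients, it underlies the higher-dimensional Weierstrass functions of
Zappa \cite{Zappa} and Tereshonok--Shchuplev \cite{TS}. The summation device
is a lattice version of Euler's transformation of alternating series, which
Sondow \cite{Sondow} used to continue the zeta function. A similar
cancellation of multipole moments is used to sum potentials in crystals
\cite{GL}. The smooth model of $\hP$, and the plan of recognizing the class by
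its residues, are taken from \cite{Levin,KS,Du}. Our contribution is to notice
that Euler's transformation, applied to this kernel, is independent of all
choices and therefore yields the equivariant current directly.

\subsection*{Overview of the approach}

The form
\[
  \kappa=c_d\,e^{-\bar z\cdot y}\,\|z\|_H^{-2d}\,\eta\wedge\dd z
\]
is invariant under $\Gamma$ and satisfies $\nabla''\kappa=(2\pi i)^d\delta_0$.
Regard $f$ as a $\Lambda$-periodic function on a lattice $M\supseteq\Lambda$.
Let $T$ be a set of representatives of $M/\Lambda$, let $\tau_v$ denote
translation by $v$, and put $\Delta=1-|T|^{-1}\sum_{t\in T}\tau_t$. The trace
condition says exactly that $\Delta f=f$. On the other hand, each application
of $\Delta$ to $\kappa$ gains one power of $|z|$ at infinity. The current is
\[
  \phi_f=\sum_{v\in M}f(v)\,\tau_v\Delta^N\kappa ,
\]
where any $N>m+d$ can be used for the terms of degree at most $m$ in $y$.
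The identity $\Delta f=f$ shows that the poles are the intended ones, and that
the sum depends neither on $N$ nor on $T$. Independence of $N$ identifies the
coefficients with Eisenstein--Kronecker series. Independence of $T$ gives the
equivariance.

\subsection*{Outline of the paper}

Section~\ref{sec:model} describes the Poincar\'e bundle and the equivariant
Dolbeault complex. Section~\ref{sec:class} recalls the algebraic class and
proves a criterion for a form to represent it. Section~\ref{sec:current}
constructs the current and proves Theorem~\ref{thm:intro}.
Section~\ref{sec:compare}, on which nothing else depends, proves
Corollary~\ref{cor:intro}.

\section{Abelian schemes and the completed Poincar\'e bundle}\label{sec:model}

This section fixes the data and translates the coefficient sheaf into power
series on the universal cover.

\subsection{Torsion data and Hermitian forms}

\begin{notation}\label{not:data}
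Let $\cA$ be an abelian scheme of relative dimension $d\ge1$ over a Noetherian
scheme $S$, and let a discrete group $\Gamma$ act on $\cA/S$ by automorphisms
of abelian schemes. Let $\rho\colon\cA\to\cA'$ be a $\Gamma$-equivariant
\'etale isogeny with \'etale dual. Let $\cD$ be $\ker\rho$ or the complement of
the zero section in $\ker\rho$. Let $f\in H^0(\cD,\cO_\cD)$ be
$\Gamma$-invariant with $\operatorname{Tr}_{\cD/S}f=0$.

Fix a point $\operatorname{Spec}\C\to S$, and let $A$, $A'$ and $D$ be the
fibres. Write $A(\C)=V/\Lambda$ and $A'(\C)=V/M$, where $V=\C^d$ and
$\Lambda\subseteq M$, and put $U=A(\C)\setminus D$. The group $\Gamma$ acts
linearly on $V$ and preserves both lattices. Extending $f$ by zero from $D$ to
$M/\Lambda$, we obtain a $\Gamma$-invariant, $\Lambda$-periodic function
$f\colon M\to\C$ with
\begin{equation}\label{eq:trace}
  \sum_{t\in M/\Lambda}f(t)=0 .
\end{equation}
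Let $\Gamma$ act on Hermitian matrices by
$H\mapsto(\gamma^{-1})^*H\gamma^{-1}$. Let $X\ne\emptyset$ be the set of
positive definite elements in a $\Gamma$-stable real linear space of Hermitian
matrices. It is convex. We fix a point $H_0\in X$.
\end{notation}

\begin{exmp}
Let $\cA=\cO_L\otimes_{\cO_K}\cA_0$ and $\Gamma\subseteq\GL_{\cO_K}(\cO_L)$.
Then $V=\bigoplus_\sigma L\otimes_{K,\sigma}\C\cong(\C^n)^g$, where $\sigma$
runs over the CM type of $\cA_0$, and $\Gamma$ preserves each summand. The map
$h\mapsto(h^{-1})^*h^{-1}$ identifies $S_\infty$ equivariantly with the set of
block diagonal positive definite matrices. So we may take $X=S_\infty$.
\end{exmp}

\subsection{The equivariant Dolbeault complex}

Let $\cP$ be the rigidified Poincar\'e bundle on $\cA\times_S\cA^\vee$. Restrict
it to the $m$-th infinitesimal neighbourhood of $\cA\times\{0\}$ and push it
forward to $\cA$. This gives a vector bundle $\cP^{(m)}$. Put
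$\hP=\varprojlim\cP^{(m)}$ on $\cA$, and put
\[
  \hP^{\an}=\varprojlim\cP^{(m),\an},\qquad
  \cF=\hP^{\an}\otimes\Omega^d_{A(\C)}\qquad\text{on }A(\C).
\]

Let $y_1,\dots,y_d$ be the standard basis of the conjugate space
$\overline V$. Let $R=\C[[y_1,\dots,y_d]]$, with maximal ideal $I$ and with
$\Gamma$ acting through $\overline V$. An $R$-valued function, form or current
is a power series in $y$ whose coefficients are of that kind. Smoothness,
integrability and convergence are understood coefficientwise. We let $\Gamma$
act on such objects through the space and through $R$ simultaneously. Then
\[
  \bar z\cdot y=\sum_j\bar z_jy_j\qquad\text{and}\qquad
  \nu=\sum_jy_j\,\dd\bar z_j
\]
are invariant. The following description is known; compare
\cite[Theorem~3.9]{KS}.

\begin{lem}\label{lem:poincare}
The sheaf $\cP^{(m),\an}$ is the sheaf of smooth $R/I^{m+1}$-valued functions
on $A(\C)$ killed by $\bar\partial+\nu$. This identification is compatible
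with truncation, with the rigidification at $0$, and with pullback by
isogenies. In particular it is $\Gamma$-equivariant.
\end{lem}

\begin{proof}
Let $W\cong H^1(A,\cO_A)$ be the space of invariant $(0,1)$-forms. It is dual
to $\overline V$, so the $y_j$ are coordinates on $W$. Let $\mathcal L$ be the
trivial smooth line bundle on $A(\C)\times W$ with holomorphic structure
$\bar\partial+\nu$. Its local holomorphic sections are the functions
$e^{-\bar z\cdot y}h(z,y)$ with $h$ holomorphic, and the function $1$
trivializes it on $\{0\}\times W$.

The map $W\to\operatorname{Pic}^0(A)$ sending $\alpha$ to
$\mathcal L|_{A\times\{\alpha\}}$ is, up to sign, the exponential map. So it is
a local isomorphism at $0$. By the universal property of the Poincar\'e bundle
\cite[Section~2.5]{BL}, a holomorphic family of line bundles in
$\operatorname{Pic}^0(A)$ which is trivial along the zero section is the
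pullback of $\cP$ under its classifying map. Thus $\mathcal L$ is the pullback
of $\cP$. Since $A(\C)$ is compact and connected, exactly one such isomorphism
respects the rigidifications. Taylor expansion at $y=0$ now gives the first
assertion. An isogeny $\psi$ pulls the operator $\bar\partial+\alpha$ back to
$\bar\partial+\psi^*\alpha$ and preserves the function $1$. The compatibilities
therefore follow from the uniqueness of the rigidified isomorphism.
\end{proof}

\begin{defn}
For an open set $O\subseteq A(\C)$, let $\cE^r(O)$ be the space of smooth
$R$-valued $(d+r)$-forms on $O\times X$ which are divisible by
$\dd z=\dd z_1\wedge\dots\wedge\dd z_d$. On these forms the exterior derivative
$\dd$ equals $\bar\partial+\dd_X$. The \emph{equivariant Dolbeault complex} is
the complex of $\Gamma$-equivariant sheaves $\cE^\bullet$ with differential
$\nabla''=\dd+\nu\wedge$. We write $\cE_0^\bullet$ for the same complex with
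$\{H_0\}$ in place of $X$, without the group action.
\end{defn}

On $V\times X$ we have
\begin{equation}\label{eq:gauge}
  \nabla''\bigl(e^{-\bar z\cdot y}\omega\bigr)=e^{-\bar z\cdot y}\,\dd\omega .
\end{equation}

\begin{lem}\label{lem:resolution}
Both $\cE^\bullet$ and $\cE_0^\bullet$ are fine resolutions of $\cF$, and
restriction to $H_0$ is a morphism of resolutions.
\end{lem}

\begin{proof}
The terms are modules over the smooth functions on $A(\C)$, hence fine. On a
small polydisc, \eqref{eq:gauge} identifies the sections of $\cE_0^\bullet$
with a product of ordinary Dolbeault complexes, one for each monomial in $y$.
These are exact in positive degrees, and the kernel in degree zero is $\cF$ by
Lemma~\ref{lem:poincare}. The homotopy operator of the Poincar\'e lemma for the
linear contraction of $X$ to $H_0$ preserves divisibility by $\dd z$ and
anticommutes with $\nu\wedge$. Hence $\cE^\bullet\to\cE_0^\bullet$ is a
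homotopy equivalence.
\end{proof}

Equivariant cohomology $H^r(U,\Gamma;-)$ is the derived functor of invariant
sections. By mapping $\cE^\bullet$ to an injective equivariant resolution of
$\cF$, we attach to every closed invariant form $\phi\in\cE^r(U)$ its class
\[
  [\phi]\in H^r(U,\Gamma;\cF).
\]
The image of $[\phi]$ in $H^r(U,\cF)$ is the Dolbeault class of $\phi|_{H_0}$.
If $\Gamma$ acts freely and properly on $X$, then $[\phi]$ is the class of the
descended form on the Borel construction $\Gamma\backslash(U\times X)$, which
is the description used in \cite{Du}.

\section{The equivariant Eisenstein--Kronecker class}\label{sec:class}

We recall the residue condition defining the algebraic class. We then show that
a representative of its complex realization can be recognized on the single
fibre over $H_0$.

\subsection{The algebraic class and its complex realization}

Since the dual of $\rho$ is \'etale, $\hP_\cA\cong\rho^*\hP_{\cA'}$. The
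rigidification of $\hP_{\cA'}$ at zero therefore gives a section $\mathbf 1$ of
$\hP|_\cD$. By Lemma~\ref{lem:poincare}, its value at every point of $D$ is
$1\in R$.

Kings and Sprang \cite[Theorem~2.20, Definition~2.21 and Section~2.6]{KS} show
that there is a unique class
\[
  EK_{\Gamma,\cA}(f)\in
  H^{d-1}\bigl(\cA\setminus\cD,\Gamma;\hP\otimes\Omega^d_{\cA/S}\bigr)
\]
whose boundary in cohomology with support in $\cD$ is $f\mathbf 1$ times the
fundamental class of $\cD$. Explicitly, let $u_1,\dots,u_d$ be local equations
of $\cD$, and let $\sigma$ be a local section of $\cP^{(m)}$ lifting
$f\mathbf 1$. After forgetting $\Gamma$ and truncating at level $m$, the
boundary of the class is locally that of the \v Cech cocycle
\begin{equation}\label{eq:cech}
  \sigma\otimes\frac{\dd u_1\wedge\dots\wedge\dd u_d}{u_1\cdots u_d}
\end{equation}
for the covering by the sets $\{u_j\ne0\}$.

The complex realization $EK_{\Gamma,\cA}(f)_\C\in H^{d-1}(U,\Gamma;\cF)$ is the
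pullback of this class along $A(\C)\to\cA$. Boundary maps commute with
pullback, and the $u_j$ become holomorphic coordinates at each $t\in D$
because $\cD/S$ is \'etale. For such coordinates, the boundary of
$\dd u_1\wedge\dots\wedge\dd u_d/(u_1\cdots u_d)$ in $H^d_{\{t\}}(\Omega^d)$ is
represented by the current $(2\pi i)^d\delta_t$, where $\delta_t$ is the Dirac
$(d,d)$-current of mass one. This is the Dolbeault description of the
Grothendieck residue \cite[Chapter~5, Section~1]{GH}; it also fixes our sign
convention, which is that of \cite{Du}. Consequently, at each finite level,
\begin{equation}\label{eq:residue}
  \text{the boundary of }EK_{\Gamma,\cA}(f)_\C\text{ is represented by }
  (2\pi i)^d\delta_f,\qquad \delta_f:=\sum_{t\in D}f(t)\delta_t .
\end{equation}

\subsection{A residue criterion}

\begin{prop}\label{prop:criterion}
Let $\phi\in\cE^{d-1}(U)$ be closed and $\Gamma$-invariant. Suppose that
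$\phi|_{H_0}$ extends to a current $\phi_0$ on $A(\C)$ with
$\nabla''\phi_0=(2\pi i)^d\delta_f$. Then $[\phi]=EK_{\Gamma,\cA}(f)_\C$.
\end{prop}

\begin{proof}
We first show that $H^r(A(\C),\cF)=0$ for $r<d$; this is the analytic form of
the vanishing in \cite[Theorem~2.15]{KS}. The Dolbeault cohomology of a torus
is the space of translation-invariant forms \cite[Section~1.4]{BL}. So the
inclusion of the translation-invariant forms in $\cE_0^\bullet(A(\C))$ is a
quasi-isomorphism on the graded pieces of the $I$-adic filtration. Both
complexes are complete for this filtration, so the inclusion is a
quasi-isomorphism. On translation-invariant forms $\nabla''=\nu\wedge$. This
is the Koszul complex of the regular sequence $y_1,\dots,y_d$ in $R$, which is
exact in degrees less than $d$.

Next, let $B$ be a small polydisc around $t\in D$. Cohomology with support in
$t$ is computed by the shifted cone of
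$\cE_0^\bullet(B)\to\cE_0^\bullet(B\setminus\{t\})$. By \eqref{eq:gauge},
\[
  H^r_{\{t\}}(\cF)\cong\prod_{\beta\in\N^d}H^r_{\{t\}}(\Omega^d)\,y^\beta .
\]
Thus a class with support in $D$ is determined by its truncations. Moreover
$H^r_{\{t\}}(\Omega^d)=0$ for $r<d$, by the usual Laurent series computation
on a punctured polydisc. So $H^r_D(A(\C),\cF)=0$ for $r<d$.

The localization sequence now shows that $H^r(U,\cF)=0$ for $r<d-1$ and that
the boundary map is injective in degree $d-1$. From the spectral sequence
$H^p(\Gamma,H^r(U,\cF))\Rightarrow H^{p+r}(U,\Gamma;\cF)$ of
\cite[Th\'eor\`eme~5.2.1]{Tohoku} we obtain
\[
  H^{d-1}(U,\Gamma;\cF)=H^{d-1}(U,\cF)^\Gamma\hookrightarrow H^d_D(A(\C),\cF).
\]
At each finite level, the boundary of the Dolbeault class of $\phi|_{H_0}$ is
represented by $\nabla''$ of any extension of this form as a current. By the
hypothesis and \eqref{eq:residue}, the two classes have the same image.
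\end{proof}

\section{Analytic realization by summation by parts}\label{sec:current}

We solve the equation with one pole on $V\times X$ and then sum the translates
of the solution. Currents are regarded as forms with distribution
coefficients, and $\delta_v$ also denotes the pullback of the Dirac current to
$V\times X$.

\subsection{The Bochner--Martinelli kernel for a varying metric}

On $V\times X$ put $w_j=\sum_k\bar z_kH_{kj}$ and
$q=\sum_jw_jz_j=\|z\|_H^2$. Put $\dd w=\dd w_1\wedge\dots\wedge\dd w_d$, and let
$\eta$ and $c_d$ be as in the introduction. Define
\begin{equation}\label{eq:kappa}
  \kappa:=c_d\,e^{-\bar z\cdot y}\,\frac{\eta\wedge\dd z}{q^d}
  =c_d\sum_{\beta\in\N^d}\ \sum_{1\le|\mu|\le d}
  \frac{(-y)^\beta}{\beta!}\,\frac{\bar z^{\beta+\mu}}{q^d}\,
  \eta_\mu\wedge\dd z .
\end{equation}

\begin{lem}\label{lem:kernel}
The form $\kappa$ is $\Gamma$-invariant. It is locally integrable and satisfies
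$\nabla''\kappa=(2\pi i)^d\delta_0$, both on $V\times X$ and on
$V\times\{H_0\}$.
\end{lem}

\begin{proof}
An element $\gamma$ sends $z$ to $\gamma z$ and the row vector $w$ to
$w\gamma^{-1}$. It fixes $q$, multiplies $\dd z$ by $\det\gamma$, and
multiplies $\eta$ by $(\det\gamma)^{-1}$. This proves the invariance. On
compact sets the coefficients of $\kappa$ are $O(|z|^{1-2d})$, so they are
locally integrable.

We have $\dd\eta=d\cdot\dd w$ and
$\dd q\wedge\eta\wedge\dd z=q\,\dd w\wedge\dd z$. Hence, for $\varepsilon>0$,
\begin{equation}\label{eq:eps}
  \dd\left(c_d\,\frac{\eta\wedge\dd z}{(q+\varepsilon)^d}\right)
  =d\cdot c_d\,\frac{\varepsilon}{(q+\varepsilon)^{d+1}}\,\dd w\wedge\dd z .
\end{equation}
Expand $\dd w$ using
$\dd w_j=\sum_k(H_{kj}\,\dd\bar z_k+\bar z_k\,\dd H_{kj})$. A term on the right
containing some $\dd H_{kj}$ also contains a factor $\bar z_k$. On compact sets
it is $O(|z|^{1-2d})$ uniformly in $\varepsilon$, so it tends to zero in
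$L^1_{\mathrm{loc}}$ by dominated convergence. The remaining term is the
Euclidean volume form of $V$ multiplied by
\[
  (2i)^d\,d!\,\det(H)\,\frac{\varepsilon}{(q+\varepsilon)^{d+1}} .
\]
Substitute $z=\sqrt\varepsilon\,H^{-1/2}u$ and use
$\int_{\C^d}(1+|u|^2)^{-d-1}=\pi^d/d!$. This shows that the remaining term
tends to $(2\pi i)^d\delta_0$. Letting $\varepsilon\to0$ in \eqref{eq:eps} and
applying \eqref{eq:gauge} gives the equation, since
$e^{-\bar z\cdot y}\delta_0=\delta_0$. On $V\times\{H_0\}$ the computation is
the same, without the terms in $\dd H_{kj}$.
\end{proof}

\subsection{Lattice sums with periodic weights of mean zero}

Let $k$ be a function on $V\times X$ which is smooth outside $E\times X$ for
some finite set $E\subset M$. We say that $k$ has \emph{order at most} $a$ if
every partial derivative of $k$ involving $j$ differentiations in $V$, and any
number in $X$, is $O(|z|^{a-j})$ as $|z|\to\infty$, locally uniformly in $H$.
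Write $(\tau_vk)(z,H)=k(z-v,H)$ and
\[
  \Sigma_fk:=\sum_{v\in M}f(v)\,\tau_vk .
\]
The function $f$ is bounded and $M$ has rank $2d$. So if $a<-2d$, this series
\emph{converges normally}: on each compact subset of $V\times X$, after
finitely many terms are omitted, it converges absolutely and uniformly together
with all its derivatives. Its sum is $\Lambda$-periodic.

Choose a set $T\subset M$ of representatives of $M/\Lambda$, and put
\[
  \Delta=\Delta_T:=\frac1{|T|}\sum_{t\in T}(1-\tau_t).
\]
By \eqref{eq:trace} we have $\sum_{t\in T}\tau_tf=0$, so $\Delta f=f$. If we
expand $\Delta^N=\sum_{u\in M}b_u\tau_u$ as a finite sum, then $\Delta^Nf=f$
reads
\begin{equation}\label{eq:key}
  \sum_{v+u=x}f(v)\,b_u=f(x)\qquad(x\in M).
\end{equation}

\begin{lem}[Summation by parts]\label{lem:sum}
Let $k$ be smooth on $(V\setminus\{0\})\times X$ and of order at most $a$. For
every integer $N\ge0$ with $N>a+2d$, the series
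\[
  P_fk:=\Sigma_f(\Delta^Nk)
\]
converges normally. Its sum has the following properties.
\begin{enumerate}
\item[\rm(1)] It is independent of $N$ and $T$. In particular
$P_fk=\Sigma_fk$ if $a<-2d$.
\item[\rm(2)] For each $x\in M$, the function $P_fk-f(x)\tau_xk$ extends
smoothly across $\{x\}\times X$. In particular $P_fk$ defines a smooth function
on $U\times X$.
\end{enumerate}
\end{lem}

\begin{proof}
By the mean value inequality, each operator $1-\tau_t$ lowers the order by
one. So $\Delta^Nk$ has order at most $a-N<-2d$, which gives the convergence.

(1) If $h$ has order less than $-2d$, we may rearrange the series
$\Sigma_f(\Delta^Nh)=\sum_{v,u}f(v)b_u\tau_{v+u}h$, and \eqref{eq:key} gives
$\Sigma_f(\Delta^Nh)=\Sigma_fh$. Let $(N',T')$ be a second admissible choice.
Since translations commute,
\[
  \Sigma_f\bigl(\Delta_T^Nk\bigr)
  =\Sigma_f\bigl(\Delta_{T'}^{N'}\Delta_T^Nk\bigr)
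  =\Sigma_f\bigl(\Delta_T^N\Delta_{T'}^{N'}k\bigr)
  =\Sigma_f\bigl(\Delta_{T'}^{N'}k\bigr).
\]

(2) Only finitely many terms $f(v)\tau_v\Delta^Nk$ involve $\tau_xk$, and the
sum of the other terms is smooth near $\{x\}\times X$. Expand these finitely
many terms in translates of $k$. The only translate which can be singular at
$x$ is $\tau_xk$, and its total coefficient is $f(x)$ by \eqref{eq:key}. The
last assertion follows because $f$ vanishes at the points of $M$ lying over
$U$.
\end{proof}

\begin{cor}\label{cor:EK}
For $(z,H)\in U\times X$, the series $K_f^\mu(H,z,s)$ extends to an entire
function of $s$, and for every $s\in\C$
\[
  K_f^\mu(H,z,s)=P_f\bigl(\bar z^\mu q^{-s}\bigr)(z,H).
\]
\end{cor}

\begin{proof}
By homogeneity, $\bar z^\mu q^{-s}$ has order at most
$|\mu|-2\operatorname{Re}s$, with bounds locally uniform in $s$. For fixed $N$,
the series $\Sigma_f(\Delta^N(\bar z^\mu q^{-s}))$ is therefore holomorphic on
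the half-plane $2\operatorname{Re}s>|\mu|+2d-N$. At a point of $M$ over $U$,
this holds after cancelling the singular terms as in the proof of
Lemma~\ref{lem:sum}(2). By Lemma~\ref{lem:sum}(1), these functions agree as $N$
varies. For $N=0$ we recover the series defining $K_f^\mu$.
\end{proof}

\subsection{The Eisenstein--Kronecker current}

We apply $P_f$ to $R$-valued forms coefficientwise, with respect to the
monomials in $y$ and the differentials of linear coordinates on $V\times X$.
Define
\[
  \phi_f:=P_f\kappa .
\]
The forms $\eta_\mu\wedge\dd z$ are translation-invariant. So \eqref{eq:kappa}
and Corollary~\ref{cor:EK} show that $\phi_f$ is given by the formula in
Theorem~\ref{thm:intro}. The next statement completes the proof of that
theorem.

\begin{thm}\label{thm:main}
The form $\phi_f$ is $\Gamma$-invariant and locally integrable on
$A(\C)\times X$, and $\nabla''\phi_f=(2\pi i)^d\delta_f$. Its restriction to
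$U\times X$ is smooth and closed, and $[\phi_f]=EK_{\Gamma,\cA}(f)_\C$.
\end{thm}

\begin{proof}
Fix $m\ge0$ and work modulo $I^{m+1}$. By \eqref{eq:kappa}, all coefficients of
$\kappa$ then have order at most $m-d$. Taking $N=m+d+1$, we have
\begin{equation}\label{eq:phi}
  \phi_f=\sum_{v\in M}f(v)\,\tau_v\Delta_T^N\kappa .
\end{equation}
An element $\gamma\in\Gamma$ fixes $f$ and $\kappa$, and conjugates $\tau_v$
to $\tau_{\gamma v}$. So it carries \eqref{eq:phi} to the same series formed
with $\gamma T$ in place of $T$. By Lemma~\ref{lem:sum}(1), it fixes $\phi_f$.

The terms of \eqref{eq:phi} are locally integrable and the series converges
normally, so it converges in $L^1_{\mathrm{loc}}$. We may therefore apply
$\nabla''$ term by term. This operator commutes with translations, so
Lemma~\ref{lem:kernel} and \eqref{eq:key} give
\[
  \nabla''\phi_f=(2\pi i)^d\sum_{v,u}f(v)\,b_u\,\delta_{v+u}
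  =(2\pi i)^d\sum_{x\in M}f(x)\,\delta_x .
\]
This is the asserted equation, lifted to $V\times X$. The same computation
proves it on $A(\C)\times\{H_0\}$. By Lemma~\ref{lem:sum}(2), $\phi_f$ is smooth
on $U\times X$, and the equation shows that it is closed there. Since $m$ was
arbitrary, Proposition~\ref{prop:criterion} applies and identifies the class.
\end{proof}

\section{Comparison with the Fourier construction}\label{sec:compare}

We finally characterize $\phi_f$ among the solutions of its differential
equation, and deduce that it is the current of \cite{Du}. Let $\iota_k$ denote
contraction with $\partial/\partial\bar z_k$, and put
\[
  \vartheta=\sum_{j,k}(H^{-1})_{jk}\,\iota_k\,\frac{\partial}{\partial z_j}.
\]
Up to a constant, this is the adjoint of $\bar\partial$ along the fibre over
$H$.

\begin{prop}\label{prop:unique}
The current $\phi_f$ is the only $R$-valued current $\phi$ of degree $2d-1$ on
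$A(\C)\times X$, divisible by $\dd z$, such that
\[
  \nabla''\phi=(2\pi i)^d\delta_f,\qquad\vartheta\phi=0,
\]
and whose coefficients have average zero along $A(\C)$.
\end{prop}

\begin{proof}
Put $\iota=\sum_k\bar z_k\iota_k$. Since $\iota\,\dd w_j=w_j$, we have
$\eta=\iota\,\dd w$, and hence $\iota\eta=0$. Using
$\partial q/\partial z_j=w_j$ and $wH^{-1}=z^*$, we get
\[
  \vartheta\left(e^{-\bar z\cdot y}\,
  \frac{\eta\wedge\dd z}{(q+\varepsilon)^d}\right)
  =-d\cdot e^{-\bar z\cdot y}\,
  \frac{(\iota\eta)\wedge\dd z}{(q+\varepsilon)^{d+1}}=0 .
\]
So $\vartheta\kappa=0$ as a current, and $\vartheta\phi_f=0$ by
\eqref{eq:phi}. From $\sum_{t\in T}\tau_tf=0$ we obtain
$\sum_{t\in T}\tau_t\phi_f=0$, so the averages of $\phi_f$ vanish.

Suppose that two solutions have a nonzero difference $\psi$. Grade currents by
the sum of the degree in $y$ and the degree in the differentials on $X$. The
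operators $\bar\partial$ and $\vartheta$ preserve this grading, while
$\dd_X+\nu\wedge$ raises it by one. The lowest nonzero component $\psi_0$ of
$\psi$ is therefore killed by $\bar\partial$ and by $\vartheta$. So it is killed
by the fibrewise Laplacian
\[
  \bar\partial\vartheta+\vartheta\bar\partial
  =\sum_{j,k}(H^{-1})_{jk}\frac{\partial^2}{\partial z_j\,\partial\bar z_k}.
\]
On each nontrivial character of $A(\C)$ this operator acts by a smooth, nowhere
vanishing function of $H$. Hence $\psi_0$ equals its average along $A(\C)$,
which is zero. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:compare}
Let $\cA=\cO_L\otimes_{\cO_K}\cA_0$ and $X=S_\infty$. Identify $y^\beta/\beta!$
with the symmetric tensor denoted $\bar e^{[\beta]}$ in \cite{Du}. Then $\phi_f$
equals the current $\phi_{g,f}$ of \cite[Section~3.2]{Du}.
\end{cor}

\begin{proof}
The current $\phi_{g,f}$ is constructed there as a solution of
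$\nabla''\phi=(2\pi i)^d\delta_f$. It is a sum of terms
$\chi_l\,\iota_{\bar l}\,\omega_l$ over the nontrivial characters of $A(\C)$,
written on the fibre over $H$ as
$\chi_l(z)=\exp(2\pi i\operatorname{Im}(l^*Hz))$. Here $\omega_l$ is
translation-invariant and $\iota_{\bar l}=\sum_k\bar l_k\iota_k$. The trivial
character is absent, so the averages vanish. Since
$\partial\chi_l/\partial z_j=\pi(l^*H)_j\chi_l$, the operator $\vartheta$ acts
on the $\chi_l$-component as $\pi\iota_{\bar l}$. As $\iota_{\bar l}^2=0$, we
get $\vartheta\phi_{g,f}=0$, and Proposition~\ref{prop:unique} applies.
\end{proof}

\end{document}
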